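\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{Dependence without Order Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\OCN}{\mathrm{OCN}}

\begin{document}

\maketitle

\begin{abstract}
 We show that no function of the VC dimension bounds the size of order compression schemes: for every $k$ there is a finite class of VC dimension at most $5$ with no such scheme of size $k$, whatever auxiliary hypotheses are allowed. The lower bound applies to every scheme that selects its subsample by optimizing a monotone objective, including LP-type schemes. We characterize the existence of these schemes by an isolation property, and we construct classes where isolation fails. The same classes have stable compression schemes of size $6$.
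\end{abstract}

\section{Introduction}\label{Section_intro}

A finite set of points labeled by a threshold can be compressed by keeping an extreme point. This is an instance of a general recipe: order the hypotheses, find the first one that fits the sample, and keep a few examples that exclude all earlier hypotheses. Darnst\"adt, Kiss, Simon and Zilles \cite{DKSZ} called the result an \emph{order compression scheme}. They showed that such schemes have size at most the VC dimension for several families, including intersection-closed classes, Dudley classes and classes of dimension one. They proposed them as a route to the sample compression conjecture \cite{LW, FW}, which asks for schemes of size $O(d)$ in VC dimension $d$.

For unrestricted schemes, Moran and Yehudayoff \cite{MY} obtained size $2^{O(d)}$, and Cai et al.\ \cite{Cai} recently obtained $O(d^2 \log^2 d)$. Chernikov \cite{Ch} obtained proper schemes of size $2^{O(d)}$. None of these constructions gives an order scheme, and to our knowledge it has remained open whether order schemes can be bounded by \emph{any} function of $d$. We prove that they cannot, already for $d = 5$. The closest obstructions we know are of a different kind. Corner peeling can fail for maximum classes \cite{CCMW}, and embedding a class in an extremal class can increase its dimension exponentially \cite{CCHMY}. Partial concept classes need not have bounded compression schemes at all \cite{AHHM}, but those examples do not extend to total classes of bounded dimension.

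Our argument has parallels with the proof of Guingona's isolated extension theorem \cite{G}, which has two halves. First, a maximal configuration isolates a type. Second, configurations are small, because binary choices that do not disturb one another produce a shattered set. We use a maximality argument resembling the first half to turn an order scheme into an isolation statement about every hereditary family of samples. We then violate that statement with $k$ nested cyclic counters, adapted from the bounded time-stamps of Israeli and Li \cite{IL}. The second half explains the difficulty. On each counter a concept must eventually forget old labels, and independent choices of what to forget would make the VC dimension grow with $k$. We prevent this by arranging that concepts which have forgotten differently on one counter use clocks of different periods on all deeper counters.

Section \ref{Section_defs} contains the definitions, the main theorem and its consequences. The proof is in Section \ref{Section_proof}. In Section \ref{Section_stable} we compare the result with what happens for stable formulas and for stable compression schemes.

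\section{Definitions and the Non-Isolation Theorem}\label{Section_defs}

A \emph{class} is a nonempty set $\C \subseteq \{0,1\}^X$, whose members are called \emph{concepts}. Its VC dimension is the supremum of the sizes of the finite sets on which it realizes all labelings. A \emph{sample} of $\C$ is a finite partial function contained in some concept, regarded as a set of pairs $(x,y)$. If $\C$ is the space of $\varphi$-types over $X$, then samples are finite $\varphi$-types, and the VC dimension is at most the independence dimension of $\varphi$ used in \cite{G}.

\begin{defn}[\cite{DKSZ}]\label{deforder}
 Let $X$ be finite, and linearly order a class $\mathcal{H}$ with $\C \subseteq \mathcal{H} \subseteq \{0,1\}^X$. For a sample $S$ of $\C$, let $h_S$ be the first member of $\mathcal{H}$ containing $S$. This is an \textbf{order compression scheme of size $k$} if every sample $S$ of $\C$ has a subsample $T$ with $|T| \le k$ and $h_T = h_S$. The \textbf{order compression number} $\OCN(\C)$ is the least such $k$, over all choices of $\mathcal{H}$ and its order.
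\end{defn}

Our lower bound holds for a wider notion.

\begin{defn}\label{defextremal}
 An \textbf{extremal scheme of size $k$} for $\C$ consists of a map $\Phi$ from samples to a partially ordered set, and a map $\rho$ from samples of size at most $k$ to $\{0,1\}^X$, such that:
 \begin{itemize}
  \item [(i)] if $S \subseteq S'$, then $\Phi(S) \le \Phi(S')$;
  \item [(ii)] every sample $S$ has a subsample $T$ with $|T| \le k$ and $\Phi(T) = \Phi(S)$; and
  \item [(iii)] for all $S$ and $T$ as in (ii), $S \subseteq \rho(T)$.
 \end{itemize}
\end{defn}

An order scheme is extremal, with $\Phi(S) = h_S$ and $\rho(T) = h_T$. So is a formulation of consistent learning as an LP-type problem \cite{MSW} of combinatorial dimension $k$, in which each basis determines a hypothesis that fits all examples not violating that basis. Here $\Phi$ is the objective value. Neither $\Phi$ nor $\rho$ needs to be computable, and $\rho(T)$ need not belong to $\C$.

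\begin{defn}\label{defisolated}
 A family $\K$ of samples is \textbf{hereditary} if it is closed under taking subsets. A sample $T \in \K$ is \textbf{isolated in $\K$} if there is no $x$ for which both $T \cup \{(x,0)\}$ and $T \cup \{(x,1)\}$ lie in $\K$.
\end{defn}

When $\K$ consists of all samples, $T$ is isolated exactly when it extends to a unique concept. This is $\varphi$-isolation in the sense of \cite{G}. Passing to hereditary families gives a characterization of extremal schemes.

\begin{prop}\label{criterion}
 For a class $\C$ on a finite set $X$, the following are equivalent:
 \begin{itemize}
  \item [(i)] $\C$ has an extremal scheme of size $k$;
  \item [(ii)] every nonempty finite hereditary family $\K$ of samples of $\C$ has a member of size at most $k$ that is isolated in $\K$.
 \end{itemize}
 The implication from (i) to (ii) also holds when $X$ is infinite.
\end{prop}

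\begin{proof}
 Assume (i). Choose $S \in \K$ with $\Phi(S)$ maximal among the values of $\Phi$ on $\K$, and choose $T \subseteq S$ as in Definition \ref{defextremal} (ii). Then $T \in \K$. If $T \cup \{(x,y)\} \in \K$, monotonicity and maximality give $\Phi(T \cup \{(x,y)\}) = \Phi(T)$, so $\rho(T)(x) = y$. Hence $T$ is isolated in $\K$.

 Assume (ii), and let $\K_0$ be the family of all samples. As long as $\K_i$ is nonempty, choose $T_i$ isolated in $\K_i$ with $|T_i| \le k$, and put $\K_{i+1} = \{ S \in \K_i : T_i \not\subseteq S \}$. These families are hereditary and strictly decreasing, so the process ends with the empty family. Let $i(S)$ be the least $i$ with $T_i \subseteq S$, and note that $S \in \K_{i(S)}$. The function $\Phi(S) = -i(S)$ is monotone, and $\Phi(T_{i(S)}) = \Phi(S)$.

 For $i = i(T)$, let $\rho(T)(x) = 1$ if and only if $T_i \cup \{(x,1)\} \in \K_i$. If $i(S) = i$ and $(x,y) \in S$, then $T_i \cup \{(x,y)\} \in \K_i$. As $T_i$ is isolated in $\K_i$, we get $\rho(T)(x) = y$.
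\end{proof}

We can now state the main result, which is proved in Section \ref{Section_proof}.

\begin{thm}[The non-isolation theorem]\label{main}
 For every $k \ge 1$ there are a class $\C_k$ of VC dimension at most $5$ on a finite set, and a nonempty hereditary family $\K$ of samples of $\C_k$, such that no member of $\K$ of size at most $k$ is isolated in $\K$.

 Moreover, there is a single countable class $\C_\infty$ of VC dimension at most $5$ whose samples include those of every $\C_k$.
\end{thm}

Together with Proposition \ref{criterion}, this immediately gives the following.

\begin{cor}[Order compression is unbounded]\label{unbounded}
 The class $\C_k$ has no extremal scheme of size $k$, and in particular $\OCN(\C_k) > k$. The class $\C_\infty$ has no extremal scheme of any finite size.
\end{cor}

An extremal scheme for a class restricts to one for each subclass. Thus $\C_k$ cannot be embedded in any class with an order scheme, or an LP-type formulation, of size $k$.

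Theorem \ref{main} also marks a limit of the known isolation results. Every class of VC dimension $d$ on a finite set has a concept isolated by $O(d^2)$ examples \cite{HWLW}, improving an earlier bound in \cite{CCT}. Bays, Kaplan and Simon \cite{BKS} extended the argument of \cite{CCT} to prove density of compressible types. These results apply to every subclass of $\C_k$. By Theorem \ref{main}, they have no analogue for families of partial concepts, even when all of these extend to one total class of dimension at most $5$.

\section{The Proof of the Non-Isolation Theorem}\label{Section_proof}

Fix $k \ge 1$ and put $n = 4^{2^k+1}$. Functions on $\Z_n = \Z / n\Z$ are regarded as $n$-periodic functions on $\Z$, and all intervals are intervals of integers. We first build $\K$, and then extend its members to concepts.

\begin{defn}\label{states}
 For $0 \le j \le k$, define finite sets $P_j$ of \textbf{states} and $X_j$ of \textbf{points} by $P_0 = \{0,1\}$, $X_0 = \{ * \}$, and
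 \begin{equation}
  P_j = \Z_n \times (P_{j-1})^{\Z_n}, \qquad X_j = \Z_n \times (P_{j-1})^{\Z_n} \times X_{j-1}.
 \end{equation}
 The \textbf{layer} of a point $(a,g,x') \in X_j$ is $a$.

 For $p \in P_0$, let $\core(p) = \{(*,p)\}$. For $j \ge 1$ and $p = (m,f) \in P_j$, let $\core(p)$ consist of the pairs $((a,g,x'),y)$ such that
 \begin{itemize}
  \item [(i)] $a \in \{m-1, m\}$;
  \item [(ii)] $g$ and $f$ agree on $\Z_n - \{a,m\}$; and
  \item [(iii)] $(x',y) \in \core(f(a))$.
 \end{itemize}
\end{defn}

One may picture $(m,f)$ as a circular buffer $f$ of lower states, with a head at $m$. Each point carries a record $g$ of the buffer. The next lemma is the time-stamp argument. An example left in the previous layer reduces the number of examples in the current layer, and if there is no such example the head can advance.

\begin{lem}\label{extend}
 Let $p \in P_j$ and $S \subseteq \core(p)$, with $|S| \le j$. Then there are $x \in X_j$ and $p_0, p_1 \in P_j$ such that $S \cup \{(x,y)\} \subseteq \core(p_y)$ for both $y < 2$.
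\end{lem}

\begin{proof}
 We use induction on $j$. For $j = 0$, $S$ is empty, and we take $x = *$ and $p_y = y$.

 Let $j \ge 1$ and $p = (m,f)$. If $S$ has no point in layer $m-1$, then $S \subseteq \core(m+1,f)$ and $S$ has no point in layer $m+1$. In that case replace $p$ by $(m+1,f)$. We may therefore assume that $S$ has at most $j-1$ points in layer $m$. The set
 \[
  S' = \{ (x',y) : ((m,g,x'),y) \in S \text{ for some } g \}
 \]
 is contained in $\core(f(m))$ and has size at most $j-1$. By induction, there are $x'' \in X_{j-1}$ and $q_0, q_1 \in P_{j-1}$ with $S' \cup \{(x'',y)\} \subseteq \core(q_y)$ for both $y$.

 Let $f_y$ agree with $f$ except that $f_y(m) = q_y$. Put $p_y = (m,f_y)$ and $x = (m,f,x'')$. Conditions (i) and (ii) of Definition \ref{states} do not involve $f(m)$. Condition (iii) is unchanged in layer $m-1$, and it holds in layer $m$ by the choice of $q_y$. Hence $S \cup \{(x,y)\} \subseteq \core(p_y)$.
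\end{proof}

We next introduce the clocks that decide how much of the buffer a concept remembers. A \emph{scale} is an integer $s$ with $0 \le s < 2^k$. An \emph{$s$-tick} is an integer congruent to $4^s$ modulo $2 \cdot 4^s$. The period $2 \cdot 4^s$ divides $n$ and is at most $n/8$. For $m \in \Z$, let
\[
 u_2(m,s) < u_1(m,s) < u_0(m,s) \le m
\]
be the last three $s$-ticks up to $m$. Note that $m - u_2(m,s) < n/2$. For a scale $r = 2s + \delta$ with $\delta \in \{0,1\}$, put
\begin{equation}\label{defbeta}
 \beta(a,r) = u_{1+\delta}(a,s).
\end{equation}

\begin{lem}\label{ticks}
 Let $I$ be an interval.
 \begin{itemize}
  \item [(i)] If $I$ contains two $s$-ticks, then it contains at least four $s'$-ticks for each $s' < s$.
  \item [(ii)] If $I$ contains an $s$-tick and a $t$-tick with $s < t$, then it contains at least two $s'$-ticks for each $s' < s$.
  \item [(iii)] The functions $s \mapsto u_2(m,s)$ and $r \mapsto \beta(a,r)$ are non-increasing.
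 \end{itemize}
\end{lem}

\begin{proof}
 For $s' < s$, the period of the $s'$-ticks is at most $4^s/2$. In (i), $I$ contains $2 \cdot 4^s$ consecutive integers. In (ii), the two ticks differ by an odd multiple of $4^s$, so $I$ contains $4^s$ consecutive integers. This proves (i) and (ii). Applying (i) to $[u_1(a,s+1), a]$ gives
 \[
  u_1(a,s) > u_2(a,s) \ge u_1(a,s+1) > u_2(a,s+1),
 \]
 and (iii) follows.
\end{proof}

\begin{defn}\label{concepts}
 For $p \in P_j$ and $0 \le s < 2^{k-j}$, define $c_{p,s} : X_j \to \{0,1\}$ by recursion on $j$. If $j = 0$, let $c_{p,s}(*) = p$.

 Let $j \ge 1$, $p = (m,f)$ and $x = (a,g,x')$. Choose integer representatives with $m - n < a \le m$, and let $b$ be the number of $s$-ticks in $(a,m]$. We say that $(p,s)$ \textbf{admits} $x$ if
 \begin{itemize}
  \item [(i)] $b \le 1$, or equivalently $a \ge u_1(m,s)$; and
  \item [(ii)] $g$ and $f$ agree on $[u_2(m,s), a)$.
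 \end{itemize}
 If $x$ is admitted, put $c_{p,s}(x) = c_{f(a),\, 2s+1-b}(x')$. Otherwise put $c_{p,s}(x) = 0$. Finally, let
 \[
  \C_k = \{ c_{p,0} : p \in P_k \}.
 \]
\end{defn}

The ticks are $n$-periodic, so the choice of representatives is immaterial. Suppose that $x$ is admitted, and let $r = 2s+1-b$ be the scale passed to $x'$. If $b = 0$, then $u_2(m,s) = u_2(a,s)$. If $b = 1$, then $u_2(m,s) = u_1(a,s)$. In both cases,
\begin{equation}\label{start}
 u_2(m,s) = \beta(a,r).
\end{equation}
So the interval on which the record is checked can be recovered from $a$ and $r$, without knowing $m$.

\begin{lem}\label{realize}
 For $p \in P_j$ and $s < 2^{k-j}$, we have $\core(p) \subseteq c_{p,s}$.
\end{lem}

\begin{proof}
 This is clear for $j = 0$. Let $p = (m,f)$ and $((a,g,x'),y) \in \core(p)$. The interval $(a,m]$ has at most one element, so $b \le 1$. The interval $[u_2(m,s),a)$ lies in $(m-n/2,a)$, so modulo $n$ it avoids $a$ and $m$. Hence the point is admitted. Since $(x',y) \in \core(f(a))$, its value is $y$ by induction.
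\end{proof}

It remains to bound the VC dimension. We begin by fixing the state and varying the scale. Below, an interval may be empty.

\begin{lem}\label{interval}
 For $p \in P_j$ and $x \in X_j$, the set $\{ s < 2^{k-j} : c_{p,s}(x) = 1 \}$ is an interval.
\end{lem}

\begin{proof}
 For $j = 0$ the value does not depend on $s$. Let $p = (m,f)$ and $x = (a,g,x')$, and write $b(s)$ for the number of $s$-ticks in $(a,m]$. By Lemma \ref{ticks} (i), the condition $b(s) \le 1$ defines a final segment of the scales. By Lemma \ref{ticks} (iii), condition (ii) of Definition \ref{concepts} defines an initial segment. Thus $x$ is admitted on an interval of scales, and there the map $s \mapsto 2s+1-b(s)$ is increasing. By induction, $\{ r : c_{f(a),r}(x') = 1 \}$ is an interval, and hence so is its preimage.
\end{proof}

To vary the state as well, we single out a latest positive point.

\begin{defn}\label{earlier}
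 Define a relation $\preceq$ on $X_j$ as follows. For $j = 0$, let $* \preceq *$. For $j \ge 1$, let $(a,g,x') \preceq (d,h,z')$ if either
 \begin{itemize}
  \item [(i)] $a = d$ and $x' \preceq z'$; or
  \item [(ii)] $d - a$ is congruent modulo $n$ to one of $1, \dots, n/2 - 1$.
 \end{itemize}
 An element $z$ of a set $Z$ is \textbf{latest} in $Z$ if $x \preceq z$ for all $x \in Z$.
\end{defn}

The relation $\preceq$ has cycles, but these do not affect the positive points of a single concept.

\begin{lem}\label{latest}
 If $c_{p,s}$ equals $1$ on a nonempty set $Z \subseteq X_j$, then $Z$ has a latest element.
\end{lem}

\begin{proof}
 This is clear for $j = 0$. If $p = (m,f)$, the layers of all points in $Z$ have representatives in $(m-n/2,m]$. Let $d$ be the largest of these. The points of $Z$ in layer $d$ are all passed to the same state $f(d)$ with the same scale. By induction, one of them has a latest last coordinate among them. That point is latest in $Z$.
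\end{proof}

If $z \in X_j$ and $c_{p,s}(z) = 1$, the recursion in Definition \ref{concepts} reaches level $0$ with some scale $\sigma < 2^k$. We call $\sigma$ the \emph{signature} of $z$ under $(p,s)$. Each step appends one binary digit to the scale. Thus $s = \lfloor \sigma / 2^j \rfloor$, and for $j \ge 1$ the scale passed to the next level is $\lfloor \sigma / 2^{j-1} \rfloor$.

The following is the main step. Once $z$ is known to be positive, the labels of all points $x \preceq z$ depend on the state only through the signature, and they do so in a simple way.

\begin{lem}\label{signature}
 Let $x, z \in X_j$ with $x \preceq z$. There is a set $E(x,z) \subseteq [0,2^k)$, which is a union of at most two intervals, with the following property. Whenever $c_{p,s}(z) = 1$ and $z$ has signature $\sigma$ under $(p,s)$,
 \[
  c_{p,s}(x) = 1 \quad \Longleftrightarrow \quad \sigma \in E(x,z).
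 \]
\end{lem}

\begin{proof}
 We use induction on $j$. For $j = 0$, take $E(*,*) = [0,2^k)$.

 Let $j \ge 1$, $x = (a,g,x')$ and $z = (d,h,z')$. Suppose that $p = (m,f)$ and $c_{p,s}(z) = 1$ with signature $\sigma$. Put $r = \lfloor \sigma/2^{j-1} \rfloor$, and write $r = 2s + \delta$. Represent $d$ in $(m-n/2,m]$. Since $z$ is admitted, $(d,m]$ contains exactly $1 - \delta$ of the $s$-ticks. By (\ref{start}),
 \begin{equation}\label{known}
  u_2(m,s) = \beta(d,r), \quad \text{and } f = h \text{ on } [\beta(d,r), d).
 \end{equation}

 \emph{Case 1: $a = d$ and $x' \preceq z'$.} By (\ref{known}), $x$ is admitted if and only if $g = h$ on $[\beta(d,r),d)$. By Lemma \ref{ticks} (iii), this says that $\sigma$ belongs to an initial segment $J$ of $[0,2^k)$ depending only on $x$ and $z$. If $x$ is admitted, then $x'$ and $z'$ are both evaluated by $c_{f(d),r}$, and $z'$ has signature $\sigma$ under $(f(d),r)$. So $E(x,z) = J \cap E(x',z')$ is as required.

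 \emph{Case 2: $a \ne d$.} Represent $a$ in $(d-n/2,d)$, so that $m-n < a \le m$. For a scale $t$, let $e(t)$ be the number of $t$-ticks in $(a,d]$. This number depends only on $t$, $x$ and $z$.

 The number of $s$-ticks in $(a,m]$ is $e(s) + 1 - \delta$, which is at most $1$ exactly when $e(s) \le \delta$. In that event $u_2(m,s) < a < d$, so (\ref{known}) gives $f(a) = h(a)$, and the scale that would be passed to $x'$ is $r - e(s)$. Therefore $c_{p,s}(x) = 1$ if and only if all three of the following hold:
 \begin{itemize}
  \item [(a)] $e(s) \le \delta$;
  \item [(b)] $g = h$ on $[\beta(d,r),a)$;
  \item [(c)] $c_{h(a),\, r - e(s)}(x') = 1$.
 \end{itemize}
 For fixed $x$ and $z$, these are conditions on $r$ alone.

 Let $R$ be the set of $r < 2^{k-j+1}$ satisfying (a). If $R$ is empty, take $E(x,z) = \emptyset$. Otherwise let $s_0$ be least with $e(s_0) \le 1$. By Lemma \ref{ticks} (i), $e(t) \le 1$ for all $t \ge s_0$. By Lemma \ref{ticks} (ii), at most one $t > s_0$ has $e(t) = 1$, since two such scales would force $e(s_0) \ge 2$. Hence $R$ is a final segment, beginning at $2s_0$ or $2s_0+1$, with at most one element removed.

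 The map $r \mapsto r - e(s)$ is increasing on $R$. Indeed, it fixes $2s$ and $2s+1$ when $e(s) = 0$. When $e(s) = 1$, only $2s+1$ lies in $R$, and it is sent to $2s$. By Lemma \ref{interval}, the elements of $R$ satisfying (c) thus form the intersection of $R$ with an interval. By Lemma \ref{ticks} (iii), condition (b) defines an initial segment. So the set of $r$ satisfying (a), (b) and (c) is an interval with at most one element removed. Let $E(x,z)$ be its preimage under $\sigma \mapsto \lfloor \sigma/2^{j-1} \rfloor$.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
 Let $\K = \{ S : S \subseteq \core(p) \text{ for some } p \in P_k \}$. This family is nonempty and hereditary, and it consists of samples of $\C_k$ by Lemma \ref{realize}. By Lemma \ref{extend}, no member of size at most $k$ is isolated in $\K$.

 Suppose that $\C_k$ shatters a set $Z$ of size $\ell + 1$. Some concept equals $1$ on all of $Z$, so Lemma \ref{latest} gives a latest element $z \in Z$. All $2^\ell$ subsets of $Z - \{z\}$ are cut out by concepts that equal $1$ at $z$. By Lemma \ref{signature}, each of them has the form
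 \[
  \{ x \in Z - \{z\} : \sigma \in E(x,z) \}
 \]
 for some $\sigma \in [0,2^k)$. As $\sigma$ increases, the membership of each $x$ changes at most four times. Hence $2^\ell \le 4\ell + 1$, which gives $\ell \le 4$ and $|Z| \le 5$.

 Finally, take the disjoint union of the domains of the classes $\C_k$, extend every concept by $0$ outside its own domain, and let $\C_\infty$ be the set of these extensions. A nonempty shattered set lies in the domain of a single $\C_k$, because some concept equals $1$ on all of it. The count above used only concepts that equal $1$ at $z$, and these come from that $\C_k$. So it applies unchanged, and $\C_\infty$ has VC dimension at most $5$.
\end{proof}

\begin{rem}
 Since $\log_2 |P_j| \le \log_2 n + n \log_2 |P_{j-1}|$, we have $\log_2 |\C_k| \le (2n)^k$. Thus $\OCN(\C_k) = \Omega(\log\log\log |\C_k|)$. We have not tried to optimize this rate. Order schemes of size one exist in VC dimension one \cite{DKSZ}, and we do not know whether Theorem \ref{main} holds in dimension $2$, $3$ or $4$.
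\end{rem}

\section{Stable Formulas and Stable Schemes}\label{Section_stable}

The failure of isolation cannot occur for a stable formula, that is, for a class of finite Littlestone dimension $L$. This follows from Littlestone's standard argument \cite{L}. Given a nonempty hereditary family $\K$, start with $T = \emptyset$. If $T$ is not isolated, choose $x$ witnessing this. Both labels of $x$ extend $T$ within $\K$, and one of them lowers the Littlestone dimension of the set of concepts containing $T$. Add that labeled point to $T$ and repeat. After at most $L$ steps, $T$ is isolated. Theorem \ref{main} shows that this consequence of stability does not extend to dependent formulas.

The word ``stable'' has a second meaning in this subject \cite{BHMZ}. A compression scheme of size $k$ consists of maps $\kappa$ and $\rho$ with $\kappa(S) \subseteq S$, $|\kappa(S)| \le k$ and $S \subseteq \rho(\kappa(S))$ for all samples $S$. We call it \emph{stable} if $\kappa(S') = \kappa(S)$ whenever $\kappa(S) \subseteq S' \subseteq S$. Every extremal scheme yields a stable one: fix a linear order on samples, and let $\kappa(S)$ be the first $T$ satisfying Definition \ref{defextremal} (ii). The converse fails, with no bound at all on the loss. This parallels the difference between LP-type problems and violator spaces \cite{GMRS}.

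\begin{prop}\label{stablescheme}
 The class $\C_\infty$ has a stable compression scheme of size $6$ without side information, although it has no extremal scheme of finite size.
\end{prop}

\begin{proof}
 The second assertion is Corollary \ref{unbounded}. For the first, fix linear orders on the points and on the samples, and declare points from the domains of different classes $\C_k$ to be unrelated by $\preceq$.

 Let $x \preceq z$ lie in the domain of $\C_k$. As $E(x,z)$ is a union of at most two intervals, some real polynomial of degree at most $4$ is positive on $E(x,z)$ and negative at the other integers in $[0,2^k)$. Fix one, and let $v(x,z) \in \mathbb{R}^5$ be its vector of coefficients.

 If a sample $S$ has no positive point, let $\kappa(S) = \emptyset$, and let $\rho(\emptyset)$ be the zero function. Otherwise, its positive points have a latest element by Lemma \ref{latest}. Let $z$ be the first such element in the fixed order. Consider the inequalities in $w \in \mathbb{R}^5$
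 \begin{equation}\label{svm}
  (2y-1) \langle w, v(x,z) \rangle \ge 1 \qquad \text{for } (x,y) \in S \text{ with } x \preceq z.
 \end{equation}
 By Lemma \ref{signature}, they are satisfied by a large multiple of $(1,\sigma,\dots,\sigma^4)$, where $\sigma$ is the signature of $z$ under a concept containing $S$. Let $w_S$ be their unique solution of least norm. It lies in the cone generated by the normals of the tight inequalities, and hence, by Carath\'eodory's theorem, in the cone generated by at most five of them. Those five inequalities already have $w_S$ as their solution of least norm. Let $U$ be the first subsample of at most five examples occurring in (\ref{svm}) whose inequalities have this property, and put $\kappa(S) = U \cup \{(z,1)\}$.

 If $\kappa(S) \subseteq S' \subseteq S$, then the same construction applied to $S'$ selects the same $z$, the same vector $w_S$, and the same $U$. So $\kappa(S') = \kappa(S)$. In particular, $z$ and $w_S$ can be recovered from $\kappa(S)$. Let $\rho(\kappa(S))$ equal $1$ at $x$ exactly when $x \preceq z$ and $\langle w_S, v(x,z) \rangle > 0$. By (\ref{svm}), this is correct at the points $x \preceq z$ of $S$. All other points of $S$ are negative, since $z$ is latest among the positive ones, so it is correct there too.
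\end{proof}

Thus Theorem \ref{main} neither refutes the sample compression conjecture nor decides whether every class of finite VC dimension has a bounded stable scheme. It does show that a positive solution to either problem cannot come from an extremal scheme.

\end{document}
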